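\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\e{\varepsilon}
\newcommand{\g}{\boldsymbol{\gamma}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{On $\infty$--Ground States and a Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textsc{Abstract:} \textsf{We express the variational $\infty$-Ground state of any bounded convex domain in $\mathbb{R}^N$ through an expanding curvature flow, for which the domain is an obstacle. The contact set is rectifiable, and its area is at most half that of the boundary. The Ground state equals the $\infty$-potential, or is differentiable off the High Ridge, only in stadiums. In the plane the flow is a free boundary problem for the heat equation. In a square the Ground state has a crease along a central cross, and between the lines of symmetry it is smooth but not real-analytic.}}

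\bigskip

\noindent {\small \textsf{AMS Classification 2020}: 35J94, 35P30, 35R35, 53E10}

\section{Introduction}

An $\infty$--Ground state of a bounded domain $\Omega\subset\mathbb{R}^N$, $N\geq2$, is a positive viscosity solution of
\begin{equation}\label{Ground}
\max\Bigl\{\Lambda_\infty-\frac{|\nabla u|}{u},\ \Delta_\infty u\Bigr\}\,=\,0,\qquad \Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle,
\end{equation}
which is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. Here $1/\Lambda_\infty$ is the inradius of $\Omega$. P. Juutinen, P. Lindqvist, and J. Manfredi arrived at this equation in \cite{JLM} by letting $p\to\infty$ in the first eigenvalue problem for the $p$-Laplacian. Limits of the $p$-eigenfunctions are called \emph{variational} $\infty$--Ground states. A non-convex domain may have other solutions too, see \cite{HSY}. In a few domains $u$ is the distance to the boundary, but it has been a problem since \cite{JLM2} to find $u$ even in a square. Our aim is to describe it in every convex domain.

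\paragraph{Convex Domains.} Throughout, $\Omega$ is convex with inradius $1$, and $u$ is a variational $\infty$--Ground state with $\max u=1$. Besides the equation we use two facts about $u$. The function $v=\log u$ is concave, by a theorem of S. Sakaguchi \cite{S}. The set $\{u=1\}$ is the \emph{High Ridge}
$$H\,=\,\{x\in\Omega\,|\,\dist(x,\partial\Omega)=1\},$$
by Theorem 2.4 of Y. Yu \cite{Y}. With $\partial v$ denoting the superdifferential, we put
$$\Ss(x)=\max_{q\in\partial v(x)}|q|,\qquad L(x)=\frac1{\Ss(x)},\qquad \Upsilon=\{x\in\Omega\,|\,\Ss(x)=1\}.$$
Yu proved that the \emph{contact set} $\Upsilon$ is closed and has volume zero, and that $u$ is a $C^1$ solution of $\Delta_\infty u=0$ outside it. E. Lindgren and P. Lindqvist \cite{LL} showed that in a plane polygon $\Upsilon$ is confined to the attracting streamlines, which start at the corners, and that the other streamlines keep a constant speed $|\nabla u|$ until they join these. Ellipses and some similar domains were added in \cite{BLL}. That paper ends with a list of open problems, among them these three. What happens in several dimensions? Can $u$ be the $\infty$-potential in a domain that is not a stadium? Is $u$ twice differentiable, or real-analytic, off the attracting streamlines?

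\paragraph{The Flow.} Let $B$ be the open unit ball, and let $h_K(\theta)=\sup_{x\in K}x\cdot\theta$ be the support function of a set $K$, defined on the sphere $\mathbb{S}^{N-1}$. For a function $\phi$ on the sphere, write
$$\Rr[\phi]\,=\,\text{the smallest eigenvalue of }\ \nabla^2\phi+\phi\, I .$$
Thus $\Rr[h_K]$ is the smallest principal radius of curvature of a smooth convex body $K$. Consider the obstacle problem
\begin{equation}\label{flow}
\begin{cases}
\max\bigl\{\min\{Z_\tau,1\}-\Rr[Z],\ Z-h_\Omega\bigr\}\,=\,0&\text{in } (0,\infty)\times\mathbb{S}^{N-1},\\[2pt]
Z(0,\cdot)\,=\,1+h_H.
\end{cases}
\end{equation}
It describes a convex body which starts as $H+\overline B$ and expands inside $\overline\Omega$. A \emph{subsolution} is a continuous $V\leq h_\Omega$ with $V(0,\cdot)\leq1+h_H$ such that $\min\{\phi_\tau,1\}\leq\Rr[\phi]$ wherever a smooth $\phi$ touches $V$ from above at a time $\tau>0$. A \emph{supersolution} is a continuous $W$ with $W(0,\cdot)\geq1+h_H$ such that the opposite inequality holds wherever $\phi$ touches $W$ from below, $\tau>0$, and $W<h_\Omega$. A solution is both.

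\begin{thm}\label{main}
Problem (\ref{flow}) has a largest subsolution $Z$. It is a solution, and the only one that is concave and non-decreasing in $\tau$. Each $Z(\tau,\cdot)$ is the support function of a convex body, and
\begin{equation}\label{formula}
u(x)\,=\,\min_{|\theta|=1}\ \max_{\tau\geq0}\ e^{-\tau}\min\bigl\{1,\ Z(\tau,\theta)-x\cdot\theta\bigr\},\qquad x\in\Omega.
\end{equation}
\end{thm}

The two alternatives in (\ref{Ground}) become two phases of the flow. Where $Z_\tau<1$ the flow is parabolic and $u$ is $\infty$-harmonic. Where $Z_\tau>1$ it is elliptic and $u$ is not differentiable.

\paragraph{The Contact Set.} The next theorem carries the constant speed found in \cite{LL} over to all convex domains in all dimensions. It also lowers the known bound for the dimension of $\Upsilon$ from $N$ to $N-1$.

\begin{thm}\label{contact}
Every $x\in\Omega$ is reached from $\partial\Omega$ by a streamline of length $L(x)$ along which $|\nabla u|$ is constant. The contact set is the image of a subset of $\partial\Omega$ under a $1$-Lipschitz map, and
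$$\Hh^{N-1}(\Upsilon)\,\leq\,\tfrac12\,\Hh^{N-1}(\partial\Omega).$$
The constant $\frac12$ is sharp.
\end{thm}

\paragraph{The Infinity Potential.} Let $U$ solve $\Delta_\infty U=0$ in $\Omega\setminus H$, with $U=1$ on $H$ and $U=0$ on $\partial\Omega$. It is unique by \cite{J}. The prediction in \cite{JLM2} that $u=U$ in a square was refuted by K. Brustad \cite{B}, who computed $U$ there. G. Crasta and I. Fragal\`a \cite{CF} proved that $u\in C^{1,1}(\Omega\setminus H)$ forces $\Omega$ to be a stadium. Mere differentiability is enough, and this settles the second question above.

\begin{thm}\label{rigid}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is a stadium, that is, $\Omega=H+B$;
\item[(b)] $\Upsilon=H$;
\item[(c)] $u=U$;
\item[(d)] $u$ is differentiable in $\Omega\setminus H$.
\end{itemize}
In every other convex domain, each level surface $\{u=t\}$ with $t$ close to $1$ contains a point of non-differentiability. In all cases
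$$u(x)\,=\,\dist(x,\partial\Omega)+o(|x-x_0|)\quad\text{as}\quad x\to x_0\in H.$$
\end{thm}

\paragraph{The Plane.} For $N=2$ the flow reads $\min\{Z_\tau,1\}=Z_{\theta\theta}+Z$ off the obstacle, and this supplies second derivatives for $u$. By a \emph{fictitious streamline} we mean a trajectory of $\al'\in\partial v(\al)$. These curves were obtained by approximation in \cite{LL}.

\begin{thm}\label{plane}
Let $N=2$.
\begin{itemize}
\item[(i)] If a fictitious streamline has $\al(t_0)\in\Upsilon$, then $u$ is not differentiable at $\al(t)$ for any $t>t_0$. The function $u$ is non-differentiable at $\Hh^1$-almost every point of $\Upsilon$.
\item[(ii)] Let $x\in\Omega\setminus\Upsilon$. Then $u$ is of class $C^\infty$ near $x$, unless two streamlines meet at $x$ or a straight streamline joins $\partial\Omega$ to $x$.
\end{itemize}
\end{thm}

\begin{thm}[The Square]\label{square}
Let $\Omega=(-1,1)^2$. There are a number $\tau_*>0$ and a continuous function $a$, decreasing strictly from $a(0)=\pi/4$ to $a(\tau_*)=0$, with the following properties. Put
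$$\xi(\tau)=\int_0^\tau\frac{ds}{\cos a(s)}.$$
\begin{itemize}
\item[(i)] $\Upsilon$ is the cross formed by the points of the diagonals with $|x|\leq\xi(\tau_*)$, and $0<\xi(\tau_*)<\sqrt2-1$. At its points with $|x|=\xi(\tau)$, $0<\tau<\tau_*$, we have $u=e^{-\tau}$, and the normal of the level curve jumps by the angle $2a(\tau)$.
\item[(ii)] $u$ is of class $C^\infty$ off the diagonals and the coordinate axes.
\item[(iii)] At each tip of the cross there end two curved streamlines of length $1$. The function $u$ is not real-analytic at any interior point of these eight arcs.
\end{itemize}
\end{thm}

The attracting streamlines of the square are the half-diagonals, so the question about analyticity has a negative answer. The graph of $a$ is the free boundary between the two phases of (\ref{flow}). We have no closed expression for it, and we do not decide the regularity across the axes.

For $\infty$-harmonic functions \emph{in the plane} the appearance of the heat equation is known. Brustad's minimax formula in \cite{B} comes from the hodograph method and is the model for (\ref{formula}). R. Moser \cite{M} related streamlines to the inverse mean curvature flow. K. Xu \cite{X} built a structure theory on this, using the equation $h_\tau=h_{\theta\theta}+h$ for their support functions. In the plane the boundaries of our bodies are involutes of streamlines. Potentials in higher dimensions were studied in \cite{PZZ}. The new features here are the second phase, which accounts for the contact set, and a flow that works in every dimension. Two-phase equations of this kind also describe partially saturated porous media, see \cite{DP}. For viscosity solutions we refer to \cite{CIL}.

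\section{Preliminaries}

\paragraph{The $\Ss$--operator.} The concave function $v$ solves
\begin{equation}\label{log}
\max\bigl\{1-|\nabla v|,\ \Delta_\infty v+|\nabla v|^4\bigr\}=0.
\end{equation}
Put $G=\Omega\setminus\Upsilon$. The first lemma is essentially Yu's. We include a short proof.

\begin{lemma}\label{basic}
The function $L$ is continuous, $0<L\leq1$, and $L\to0$ at $\partial\Omega$. The set $G$ is open and dense, $u\in C^1(G)$, and $\Delta_\infty u=0$ in $G$.
\end{lemma}

\emph{Proof:} At almost every point $v$ is twice differentiable, and there both entries in (\ref{log}) are $\leq0$. Since $\Ss$ is upper semicontinuous, $\Ss\geq1$ everywhere, and $\Ss$ is continuous at the points of $\Upsilon$.

Suppose that $\Ss(x)>1$ and that $\partial v(x)$ is not a single point. Then there are vectors $q,\zeta$ with $q\pm\zeta\in\partial v(x)$, $|q|>1$, and $q\cdot\zeta\neq0$. For any $A>0$,
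$$v(x+z)\,\leq\, v(x)+q\cdot z-|\zeta\cdot z|\,\leq\, v(x)+q\cdot z-A(\zeta\cdot z)^2$$
when $z$ is small. For large $A$ this test function violates (\ref{log}). Hence $v$ is differentiable wherever $\Ss>1$. By the upper semicontinuity of $\partial v$, the set $G$ is open and $v\in C^1(G)$. The equation then gives $\Delta_\infty u=0$ in $G$.

If $\Upsilon$ contained a ball, then $|\nabla v|=1$ and $\Delta_\infty v=0$ almost everywhere in it, contradicting $\Delta_\infty v+|\nabla v|^4\leq0$. Finally, concavity gives $\Ss\geq -v/\mathrm{diam}(\Omega)$.\qquad$\Box$

\paragraph{The level sets.} Let $K_t=\{x\in\overline\Omega\,|\,u(x)\geq t\}$ for $0\leq t\leq1$. These convex sets depend continuously on $t$. As $u$ is $\infty$-superharmonic, comparison with cones yields
\begin{equation}\label{cone}
K_t\,\supset\, H+(1-t)\overline B.
\end{equation}
We treat two functions $n$ at once:
$$n(x)=-\theta\cdot x\qquad\text{or}\qquad n(x)=|x-y|.$$
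Let $\underline t=0$ in the first case and $\underline t=u(y)$ in the second, with $u=0$ outside $\Omega$. Put $d(t)=\min_{K_t}n$. This function is strictly increasing on $[\underline t,1]$, and $d(e^{-s})$ is convex in $s$ because $v$ is concave. Thus the intervals
$$I(t)=\bigl[\,t\,d'(t-),\ t\,d'(t+)\,\bigr]\subset(0,\infty),\qquad \underline t<t<1,$$
form a non-decreasing graph without gaps.

\begin{lemma}\label{levels}
Let $\underline t<t<1$ and let $x$ minimize $n$ in $K_t$. For $k>0$,
\begin{equation}\label{mult}
k\in I(t)\quad\Longleftrightarrow\quad \nabla n(x)\in k\,\partial v(x),
\end{equation}
and then $\min\{k,1\}=L(x)$. Call this number $\ell(t)$. The function $\ell$ is continuous and non-decreasing, while $\sigma(t)=\ell(t)/t$ is non-increasing. For $\underline t<t_1<1$,
\begin{equation}\label{tangent}
d(t)\,\leq\, d(t_1)+\sigma(t_1)(t-t_1)\quad\text{when}\quad \underline t\leq t\leq\min\{1,1/\sigma(t_1)\}.
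\end{equation}
\end{lemma}

\emph{Proof:} We have $u(x)=t$, and both sides of (\ref{mult}) say that $x$ minimizes the convex function $n-kv$ in $\Omega$. If $x\in G$, then (\ref{mult}) gives $k=L(x)<1$. If $x\in\Upsilon$, it gives $k\geq1=L(x)$. So the monotone graph $\min\{I,1\}$ is single-valued, and therefore continuous.

On the interval where $\ell<1$, the function $d$ is $C^1$ and $d'=\sigma>0$. We claim that its inverse $f$ is convex there. If not, some $\psi$ with $\psi''<0$ touches $f$ from above at a point $d(t)$. Near a corresponding minimizer $x\in G$ we have $u\leq f(n)$, so $\psi(n)$ touches $u$ from above at $x$. But $\Delta_\infty\psi(n)=(\psi')^2\psi''<0$, a contradiction. Hence $\sigma$ is non-increasing where $\ell<1$. Elsewhere $\sigma=1/t$.

For almost every $t<t_1$ we have $d'(t)\geq\sigma(t)\geq\sigma(t_1)$. For $t_1<t<\min\{1,1/\sigma(t_1)\}$ we have $\ell(t)\leq t\sigma(t_1)<1$, so that $d'(t)=\sigma(t)\leq\sigma(t_1)$. Integration gives (\ref{tangent}).\qquad$\Box$

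\bigskip
For $n(x)=-\theta\cdot x$ we write $\ell(t,\theta)$, $\sigma(t,\theta)$, $I(t,\theta)$. Now $-d$ is the support function $h(t,\theta)=h_{K_t}(\theta)$. Since $L$ is continuous, $\ell$ and $\sigma$ are jointly continuous in $(t,\theta)$. By (\ref{cone}), $\ell(t,\theta)\to1$ as $t\to1$. Therefore
\begin{equation}\label{range}
1\leq\sigma(t,\theta)\leq1/t.
\end{equation}
In particular $|\nabla u|=u/L\leq1$ almost everywhere, and so $u\leq\dist(\cdot,\partial\Omega)$.

\section{Streamlines with Constant Speed}

A continuous curve $\g:[0,s_0]\to\overline\Omega$ with $\g(0)\in\partial\Omega$ is called a \emph{uniform streamline} if
\begin{equation}\label{uniform}
\g(s)\in G,\qquad|\g'(s)|=1,\qquad\g'(s)=s\,\nabla v(\g(s))\qquad(0<s<s_0).
\end{equation}
Then $L(\g(s))=s$, and for some $c>0$ we have $u(\g(s))=cs$ and $|\nabla u(\g(s))|=c$. Conversely, a streamline in $G$ which starts at the boundary and has constant speed satisfies (\ref{uniform}) when parametrized by arc length.

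\begin{lemma}\label{exist}
Every $x\in\Omega$ is the endpoint of a uniform streamline of length $L(x)$.
\end{lemma}

\emph{Proof:} Let $x\in G$. We recall a construction from \cite[Proposition 6.2]{C}. If $x'$ maximizes or minimizes $u$ in a ball $\overline{B_\e(x)}\subset G$, then $x'-x=\pm\e\nabla u(x')/|\nabla u(x')|$. Moreover $|\nabla u(x')|\geq|\nabla u(x)|$, by the increasing slope estimate for $\infty$-harmonic functions, see \cite{C}. Iterate and let $\e\to0$. We obtain an ascending and a descending streamline from $x$, and along each of them $|\nabla u|$ is non-decreasing as one moves away from $x$.

Ascending streamlines in $G$ are unique, since $v$ is concave. So the speed is non-decreasing along \emph{every} ascending streamline, in particular along the descending one run backwards. Its speed is therefore a constant $c$. During the descent $L=u/c$ decreases. Hence the curve stays in $G$ and can be prolonged until $u=0$, which happens after the length $u(x)/c=L(x)$.

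If $x\in\Upsilon$, take $x_j\in G$ with $x_j\to x$. A subsequence of their uniform streamlines converges to a curve with $u(\g(s))=su(x)$ and $L(\g(s))=s$. It lies in $G$ for $0<s<1$, and (\ref{uniform}) passes to the limit.\qquad$\Box$

\paragraph{Proof of Theorem \ref{contact}.} The first statement is Lemma \ref{exist}. The stability argument of \cite{LL} can now be run in arc length, because the factor $s$ in (\ref{uniform}) is the same for all curves. For two uniform streamlines,
$$\frac{d}{ds}\,|\g_1-\g_2|^2\,=\,2s\,\bigl\langle\g_1-\g_2,\nabla v(\g_1)-\nabla v(\g_2)\bigr\rangle\,\leq\,0.$$
For each $s\in(0,1]$ the rule $\g(0)\mapsto\g(s)$ thus defines a $1$-Lipschitz map from a subset of $\partial\Omega$ onto the compact set $\{L=s\}$. All these sets, $\Upsilon=\{L=1\}$ included, are rectifiable and have $\Hh^{N-1}$-measure at most $\Hh^{N-1}(\partial\Omega)$.

By Crofton's formula \cite[3.2.26]{Fe}, the measure of such a set is a fixed multiple of the integral, over all lines, of the number of intersection points. So almost every line meets $\Upsilon$ in a finite number $j$ of points. On the chord cut out by $\Omega$, the continuous function $L$ equals $1$ at exactly these $j$ points and is smaller elsewhere. Hence the line meets $\{L=s\}$ at least $2j$ times when $s<1$ is close to $1$. Fatou's Lemma gives
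$$2\,\Hh^{N-1}(\Upsilon)\,\leq\,\liminf_{s\nearrow1}\Hh^{N-1}(\{L=s\})\,\leq\,\Hh^{N-1}(\partial\Omega).$$
For the sharpness take $\Omega=H+B$, where $H$ is an $(N-1)$-dimensional disk of large radius, and note that $H\subset\Upsilon$.\qquad$\Box$

\section{The Expanding Bodies}

We define $Z$ from $u$ by a truncated Legendre transform:
\begin{equation}\label{Z}
Z(\tau,\theta)\,=\,\min_{0\leq\rho\leq1}\bigl\{\rho+h(\rho e^{-\tau},\theta)\bigr\},\qquad\tau\geq0.
\end{equation}
Each function under the minimum is concave and non-decreasing in $\tau$, and so is $Z$. Clearly $Z$ is continuous and $h(e^{-\tau},\cdot)\leq Z\leq h_\Omega$. By (\ref{cone}), $Z(0,\cdot)=1+h_H$.

For $0<t<1$ the number $\rho=te^\tau$ is a minimizer in (\ref{Z}) if and only if
\begin{equation}\label{crit}
\sigma(t,\theta)=e^\tau,\qquad\text{that is,}\qquad\ell(t,\theta)=\rho.
\end{equation}
Sufficiency is (\ref{tangent}). For necessity, the one-sided derivatives at a minimizer give $I(t,\theta)=\{\rho\}$ if $\rho<1$, and $\min I(t,\theta)\geq1$ if $\rho=1$. By (\ref{range}), every $t$ occurs for some $\tau$. Thus the transform can be inverted:
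\begin{equation}\label{invert}
h(t,\theta)\,=\,\max_{0\leq\tau\leq\log(1/t)}\bigl\{Z(\tau,\theta)-te^\tau\bigr\},\qquad0<t\leq1.
\end{equation}

For $\tau>0$ let $\rho_-\leq\rho_+$ be the smallest and the largest minimizer. Let $m\leq\overline m$ be the right and the left derivative of $Z$ in $\tau$. The one-sided $\tau$-derivatives of $h(\rho e^{-\tau},\theta)$ are the endpoints of $I(\rho e^{-\tau},\theta)$, or zero if $\rho=0$. The rule for differentiating a minimum of concave functions gives
\begin{equation}\label{speed}
\min\{m,1\}=\rho_-,\qquad\min\{\overline m,1\}=\rho_+ .
\end{equation}
The \emph{free set} $F=\{\tau>0,\ Z<h_\Omega\}$ is exactly the set where $\rho_->0$.

\begin{lemma}\label{inscribed}
Let $0<t_1<1$, $\sigma(t_1,\theta_0)=e^\tau$, and $0\leq\rho_0<\rho_1=t_1e^\tau$. Let $x\in K_{t_1}$ have the outer normal $\theta_0$, and put $y=x+(\rho_1-\rho_0)\theta_0$. Then $y\cdot\theta_0+\rho_0=Z(\tau,\theta_0)$ and
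\begin{equation}\label{ball}
y\cdot\theta+\rho_0\,\leq\,\rho+h(\rho e^{-\tau},\theta)\qquad\text{for all }\theta\text{ and all }\rho\in[\rho_0,1].
\end{equation}
\end{lemma}

\emph{Proof:} The equality holds because $\rho_1$ is a minimizer. The point $x$ minimizes in $K_{t_1}$ both the function $-\theta_0\cdot x$ and the distance to $y$. So $\ell(t_1)=L(x)=\rho_1$ for both choices of $n$. For the second choice (\ref{tangent}) reads
$$\dist(y,K_t)\,\leq\, te^\tau-\rho_0,\qquad u(y)\leq t\leq e^{-\tau}.$$
For $t<u(y)$ the distance is zero. Thus $\dist(y,K_{\rho e^{-\tau}})\leq\rho-\rho_0$ when $\rho_0\leq\rho\leq1$, and this is (\ref{ball}).\qquad$\Box$

\bigskip
It follows that $Z(\tau,\cdot)$ is the support function of
$$D_\tau\,=\,\{y\,|\ y\cdot\theta\leq Z(\tau,\theta)\text{ for all }\theta\}\,=\,\bigcap_{0\leq\rho\leq1}\bigl(K_{\rho e^{-\tau}}+\rho\overline B\bigr).$$
Indeed, let $\tau>0$. If there is a positive minimizer at $(\tau,\theta_0)$, the lemma with $\rho_0=0$ gives $y\in D_\tau$ with $y\cdot\theta_0=Z(\tau,\theta_0)$. If there is none, then $\sigma(t,\theta_0)<e^\tau$ for all $t$. The lemma now gives points $y_t\in D_{\log\sigma(t,\theta_0)}\subset D_\tau$ with $y_t\cdot\theta_0\geq h(t,\theta_0)$, and we let $t\to0$.

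\begin{prop}\label{fixed}
Let $(\tau,\theta_0)\in F$. If $\phi(\theta)$ touches $Z(\tau,\cdot)$ at $\theta_0$ from above, then $\Rr[\phi]\geq\rho_-$ there. If it touches from below, then $\Rr[\phi]\leq\rho_-$.
\end{prop}

\emph{Proof:} Put $\rho_1=\rho_-(\tau,\theta_0)>0$ and $t_1=\rho_1e^{-\tau}$. Let $0\leq\rho_0<\rho_1$. For $\theta$ near $\theta_0$ all minimizers exceed $\rho_0$. Hence $Z(\tau,\theta)\geq y\cdot\theta+\rho_0$ by (\ref{ball}), with equality at $\theta_0$. Since $\Rr[y\cdot\theta+\rho_0]=\rho_0$, the first claim follows.

Suppose that $\phi$ touches from below and $\Rr[\phi](\theta_0)>r>\rho_1$. Choose $z$ so that $z\cdot\theta+r$ agrees with $\phi$ to first order at $\theta_0$. It lies below $\phi$ in a neighbourhood $O$ of $\theta_0$, and so
\begin{equation}\label{below}
h(se^{-\tau},\theta)\,\geq\, z\cdot\theta+r-s,\qquad\theta\in O,\quad0\leq s\leq1,
\end{equation}
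with equality for $s=\rho_1$, $\theta=\theta_0$. Let $x=z+(r-\rho_1)\theta_0$. Then $h(t_1,\theta)\geq x\cdot\theta$ in $O$, with equality exactly at $\theta_0$. By convexity $x\in K_{t_1}$, and $\theta_0$ is the only outer unit normal at $x$. By (\ref{crit}), $L(x)=\rho_1$.

Take a uniform streamline $\g$ ending at $x$. Then $u(\g(s))=se^{-\tau}$, and $\theta_s=-\g'(s)$ is the outer normal of the level set at $\g(s)$. As $s\nearrow\rho_1$, necessarily $\theta_s\to\theta_0$. For $s$ close to $\rho_1$, (\ref{below}) gives
$$(\g(s)-z)\cdot\theta_s\,\geq\, r-s\,=\,|x-z|+(\rho_1-s)\,\geq\,|x-z|+|\g(s)-x|.$$
Equality must hold throughout, so $\g(s)=z+(r-s)\theta_0$ and $\theta_s=\theta_0$. Then $s+h(se^{-\tau},\theta_0)=Z(\tau,\theta_0)$. Thus $s$ is a minimizer smaller than $\rho_-$, a contradiction.\qquad$\Box$

\begin{prop}\label{solution}
The function $Z$ is a solution of (\ref{flow}).
\end{prop}

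\emph{Proof:} If $\phi(\tau,\theta)$ touches $Z$ from below at a point of $F$, then $\phi_\tau=m$ by concavity. So $Z$ is a supersolution by (\ref{speed}) and Proposition \ref{fixed}.

Let $\phi$ touch $Z$ from above at $(\tau_0,\theta_0)$, $\tau_0>0$. There $\Rr[\phi]\geq0$, since $Z(\tau_0,\cdot)$ is a support function, and $\phi_\tau\leq\overline m$. Given $0<\rho_0<\min\{\phi_\tau,1\}$, we have to show that $\Rr[\phi]\geq\rho_0$. By (\ref{speed}) we may take $y$ from Lemma \ref{inscribed} with $\rho_1=\rho_+$. It suffices to prove that
$$\phi(\tau_0,\theta)\,\geq\, y\cdot\theta+\rho_0\qquad\text{for }\theta\text{ near }\theta_0.$$
Put $t_0=\rho_0e^{-\tau_0}$ and $\tau'=\log\sigma(t_0,\theta)$. If $\tau'\geq\tau_0$, then (\ref{range}) and (\ref{crit}) provide a minimizer $\rho\geq\rho_0$ at $(\tau_0,\theta)$, and (\ref{ball}) applies. This case occurs for $\theta=\theta_0$. If instead $\tau'<\tau_0$, then $\tau'$ is close to $\tau_0$ by the continuity of $\sigma$. Hence $\phi_\tau(\cdot,\theta)>\rho_0$ on $[\tau',\tau_0]$, and
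\begin{align*}
\phi(\tau_0,\theta)\,&\geq\, Z(\tau',\theta)+\rho_0(\tau_0-\tau')\,=\,h(t_0,\theta)+\rho_0\bigl(e^{\tau'-\tau_0}+\tau_0-\tau'\bigr)\\
&\geq\, h(t_0,\theta)+\rho_0\,\geq\, y\cdot\theta+\rho_0.\qquad\Box
\end{align*}

\section{Comparison}

The first lemma says that the flow starts in its elliptic phase in every direction where it has room to move.

\begin{lemma}\label{start}
Let $W$ be a supersolution, non-decreasing in $\tau$. If $1+h_H(\theta_0)<h_\Omega(\theta_0)$, then
$$W(\tau,\theta_0)\,>\,1+h_H(\theta_0)+\tau$$
for all small $\tau>0$. In particular, $m(\tau,\theta_0)>1$ for all small $\tau>0$.
\end{lemma}

\emph{Proof:} Choose $x_0\in H$ with $x_0\cdot\theta_0=h_H(\theta_0)$, and put
$$q=1-\theta\cdot\theta_0+6\tau,\qquad\psi=x_0\cdot\theta+e^\tau-Aq^3,\qquad Q=\{\tau\geq0,\ q\leq\delta\}.$$
Fix $\delta\leq1$ so small that $x_0\cdot\theta+e^\tau<h_\Omega$ in $Q$, and then $A$ with $A\delta^3\geq e^\delta-1$. Where $\tau=0$ or $q=\delta$ we have $\psi\leq1+x_0\cdot\theta\leq W$. On the sphere $\nabla^2q\leq I$ and $|\nabla q|^2\leq2q$. Hence
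$$\Rr[\psi]\,\geq\, e^\tau-A(3q^2+12q^2+q^3)\,\geq\, e^\tau-18Aq^2\,=\,\psi_\tau\quad\text{in }Q.$$
Suppose that $e^{-2\tau}(\psi-W)$ has a positive maximum $\mu$ in $Q$. Then $\psi-\mu e^{2\tau}$ touches $W$ from below at an interior point where $W<h_\Omega$. There $\psi_\tau-2\mu e^{2\tau}\geq\Rr[\psi]-\mu e^{2\tau}$, which is impossible. Thus
$$W(\tau,\theta_0)\,\geq\, h_H(\theta_0)+e^\tau-216A\tau^3$$
for small $\tau$, and the first claim follows. The second one follows from the first for $W=Z$, by concavity.\qquad$\Box$

\bigskip
The usual comparison principle does not cover (\ref{flow}). The zero order term in $\Rr$ has the wrong sign, and in the elliptic phase no time derivative is available to absorb it.

\begin{prop}\label{compare}
Let $V$ be a subsolution, and let $W\leq h_\Omega$ be a supersolution which is concave and non-decreasing in $\tau$. Then $V\leq W$.
\end{prop}

\emph{Proof:} Place the origin in $H$. Then $W\geq1$, and the constant $1$ is a subsolution. Replacing $V$ by $\max\{V,1\}$, we may assume that $V\geq1$. Fix $\eta>0$, $T>0$, and $0<\delta\leq\frac12$. Put $\widetilde W(\tau,\theta)=W(\tau+\eta,\theta)$.

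Take a smooth function $\chi$ on the sphere with $\chi=-1$ where $h_\Omega=1$ and $\chi=1$ where $h_\Omega\geq1+\eta/2$. We have $W(\eta,\cdot)>1$ wherever $h_\Omega>1$: this is clear if $h_H>0$, and follows from Lemma \ref{start} if $h_H=0$. So for all small $\e>0$,
\begin{equation}\label{small}
\e\chi<\delta\bigl(W(\eta,\cdot)-1\bigr)\qquad\text{and}\qquad\e\,|\Rr[\chi]|<\delta.
\end{equation}
For $0\leq\kappa\leq1-\delta$ and $0\leq\tau\leq T$ let
$$V^\kappa\,=\,1+\e\chi+k(\tau)(V-1),\qquad k(\tau)=\kappa\,(1-\tau/T).$$
By (\ref{small}), $V^\kappa<h_\Omega$ everywhere, and $V^\kappa<\widetilde W$ when $\tau=0$, $\tau=T$, or $\kappa=0$. The operator $\Rr$ is superadditive and $k'(V-1)\leq0$. Hence a function $\phi$ that touches $V^\kappa$ from above, with $\kappa>0$ and $0<\tau<T$, satisfies
\begin{equation}\label{strict}
\Rr[\phi]\,\geq\,1-k+\min\{\phi_\tau,k\}+\e\Rr[\chi]\,\geq\,\min\{\phi_\tau+\delta,1\}+\e\Rr[\chi].
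\end{equation}

Suppose that $V^{1-\delta}<\widetilde W$ fails. Then for some $\kappa>0$ the difference $V^\kappa-\widetilde W$ has the maximum zero. It is attained at a point $(\tau^*,\theta^*)$ with $0<\tau^*<T$ and $\widetilde W<h_\Omega$. Near $\theta^*$ use, after a rotation, the coordinates $\theta=(y,1)/w$, $w=\sqrt{1+|y|^2}$. In them $\Rr[\phi]$ is the smallest eigenvalue of $M^{T}D^2_y(w\phi)\,M$ for a smooth matrix $M(y)$. So the standard doubling of variables applies to $wV^\kappa-w\widetilde W$, see \cite[Theorem 3.2 and Example 3.6]{CIL}. Together with (\ref{strict}) it yields
$$\min\{p+\delta,1\}+\e\Rr[\chi](\theta^*)\,\leq\,\min\{p,1\}.$$
Here $p$ is a limit of $\tau$-derivatives of functions touching $\widetilde W$ from below at points tending to $(\tau^*,\theta^*)$. By concavity, $0\leq p\leq(h_\Omega(\theta^*)-1)/\eta$.

If $h_\Omega(\theta^*)>1+\eta/2$, then $\Rr[\chi](\theta^*)=1$ and the inequality is false. Otherwise $p\leq\frac12$, and it reads $\delta+\e\Rr[\chi]\leq0$, contrary to (\ref{small}). Thus $V^{1-\delta}<\widetilde W$. Let $\e\to0$, and then $\delta\to0$, $T\to\infty$, $\eta\to0$.\qquad$\Box$

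\paragraph{Proof of Theorem \ref{main}.} By Propositions \ref{solution} and \ref{compare}, the function (\ref{Z}) is a solution, it is the largest subsolution, and no other solution is concave and non-decreasing in $\tau$. We have seen that it is the support function of $D_\tau$. Let $0<t\leq1$. By (\ref{invert}), $u(x)\geq t$ if and only if for every $\theta$ there is a $\tau\geq0$ with
$$te^\tau\leq1\qquad\text{and}\qquad te^\tau\leq Z(\tau,\theta)-x\cdot\theta.$$
This is (\ref{formula}).\qquad$\Box$

\paragraph{Proof of Theorem \ref{rigid}.} In a stadium, (\ref{cone}) and $u\leq\dist(\cdot,\partial\Omega)$ give $u=1-\dist(\cdot,H)$. So (a) implies (b). By Lemma \ref{basic} and the uniqueness of $U$, (b) implies (c). Since $\infty$-harmonic functions are everywhere differentiable \cite{ES}, (c) implies (d).

If (a) fails, then $1+h_H(\theta)<h_\Omega(\theta)$ for some $\theta$. For all small $\tau>0$ Lemma \ref{start} gives $m(\tau,\theta)>1$. Then $\rho=1$ is the only minimizer, and $m\in I(e^{-\tau},\theta)$. By (\ref{mult}), $v$ has a supergradient of length $1/m<1$ at a point where $u=e^{-\tau}$. As $\Ss\geq1$, it is not differentiable there. So (d) fails, and the statement about the level surfaces is proved as well.

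Finally, let $x_0\in H$. The set $\partial v(x_0)$ is the convex hull of limits of gradients, and these limits are unit vectors because $\Ss(x_0)=1$. Let $-\theta$ be one of them. From $v(x)\leq-\theta\cdot(x-x_0)$ we get
$$Z(\tau,\theta)\,\leq\,1+h(e^{-\tau},\theta)\,\leq\,1+x_0\cdot\theta+\tau,\qquad h_H(\theta)=x_0\cdot\theta.$$
By Lemma \ref{start}, $h_\Omega(\theta)=1+x_0\cdot\theta$, and so $\dist(x,\partial\Omega)\leq1-\theta\cdot(x-x_0)$. The minimum of the right-hand side over these $\theta$ is $u(x)+o(|x-x_0|)$. Since also $u\leq\dist(\cdot,\partial\Omega)$, the proof is complete.\qquad$\Box$

\section{The Heat Equation in the Plane}

Now $N=2$. We let $\theta$ denote the angle of the unit vector $\n=(\cos\theta,\sin\theta)$ and write $\n'=(-\sin\theta,\cos\theta)$. The open sets $F_\tau=\{\theta\,|\,(\tau,\theta)\in F\}$ shrink as $\tau$ grows.

\begin{prop}\label{heat}
In $F$ the minimizer $\rho$ in (\ref{Z}) is unique and continuous, and
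\begin{equation}\label{ode}
Z_{\theta\theta}+Z\,=\,\rho\,=\,\min\{m,1\}
\end{equation}
in the classical sense. On each interval in $F_\tau$ we have $m_{\theta\theta}+m\leq0$ in the sense of distributions, so that the positive function $m(\tau,\cdot)$ is strictly concave.
\end{prop}

\emph{Proof:} By Proposition \ref{fixed}, $Z(\tau,\cdot)$ is locally $C^{1,1}$ in $F_\tau$, and $Z_{\theta\theta}+Z=\rho_-$ almost everywhere. By (\ref{speed}), $\rho_-$ is non-increasing in $\tau$. So the difference quotients $q\geq0$ of $Z$ in $\tau$ satisfy $q_{\theta\theta}+q\leq0$ where both times are free. The same holds for their limits $m$ and $\overline m$. In particular, $\rho_-$ and $\rho_+$ are continuous in $\theta$.

As $\tau'\nearrow\tau$ we have $\rho_-(\tau',\cdot)\to\rho_+(\tau,\cdot)$. Hence also $Z_{\theta\theta}+Z=\rho_+$ almost everywhere in $F_\tau$. Thus $\rho_-=\rho_+$ in all of $F$. A unique minimizer depends continuously on the parameters.\qquad$\Box$

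\bigskip
In the open set $E=\{(\tau,\theta)\in F\,|\,\rho<1\}$ the function $e^{-\tau}Z$ solves the heat equation. There $Z$ is smooth, and real-analytic in $\theta$.

\begin{lemma}\label{decreasing}
We have $m_\tau<0$ in $E$. For no $\theta_0$ is $m(\cdot,\theta_0)\equiv1$ on an interval.
\end{lemma}

\emph{Proof:} The function $e^{-\tau}m_\tau\leq0$ solves the heat equation in $E$. Suppose that it vanishes at $(\tau_0,\theta_0)$. By the strong maximum principle, $m(\tau,\theta_0)$ keeps a constant value below $1$ as $\tau$ decreases from $\tau_0$, as long as $(\tau,\theta_0)$ stays in $E$. Since $\rho$ is continuous in $F$, this goes on down to $\tau=0$. That contradicts Lemma \ref{start}.

Suppose next that $m(\tau,\theta_0)=1$ for $\tau_1\leq\tau\leq\tau_2$. By strict concavity, $m(\tau_1,\cdot)<1$ on one side of $\theta_0$. As $m$ is non-increasing in $\tau$, a rectangle on that side of the segment $(\tau_1,\tau_2)\times\{\theta_0\}$ lies in $E$. Consider
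$$q(\tau,\theta)\,=\,Z(\tau+\e,\theta)-2Z(\tau,\theta)+Z(\tau-\e,\theta)\,\leq\,0,\qquad\tau_1+\e<\tau<\tau_2-\e.$$
In the rectangle $e^{-\tau}q$ is a negative solution of the heat equation, and $q(\tau,\theta_0)=0$. Hopf's Lemma gives $q_\theta(\tau,\theta_0)\neq0$. But by (\ref{ode}), $q(\tau,\cdot)$ is differentiable at $\theta_0$, where it has a maximum.\qquad$\Box$

\paragraph{Return to the domain.} For $(\tau,\theta)\in F$ the only point of $D_\tau$ with outer normal $\n$ is $Z\n+Z_\theta\n'$. By Lemma \ref{inscribed} with $\rho_0=0$, the only point of $K_{\rho e^{-\tau}}$ with outer normal $\n$ is therefore
$$X(\tau,\theta)\,=\,(Z-\rho)\,\n+Z_\theta\,\n'.$$
We have $u(X)=\rho e^{-\tau}$ and $L(X)=\rho$. In $E$, (\ref{mult}) and (\ref{ode}) give
\begin{equation}\label{hodo}
\nabla u(X)=-e^{-\tau}\n,\qquad X_\theta=-m_\theta\,\n,\qquad X_\tau=(m-m_\tau)\,\n+m_\theta\,\n'.
\end{equation}
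The Jacobian of $X$ is $m_\theta^2$. Thus, where $m_\theta\neq0$ in $E$, the curves $X(\tau,\cdot)$ are streamlines and $u$ is of class $C^\infty$ near $X$.

\paragraph{Proof of Theorem \ref{plane}.} (i) Let $\partial^0v(x)$ be the shortest vector in $\partial v(x)$, and let $\Sigma$ be the set where $u$ is not differentiable. By Lemma \ref{basic},
$$\Upsilon=\{|\partial^0v|\leq1\},\qquad\Sigma=\{|\partial^0v|<1\}.$$
A fictitious streamline has the right derivative $\partial^0v(\al)$, whose length is non-increasing \cite[Th\'eor\`eme 3.1]{Bz}. If the first claim fails, there is thus an arc $x(\tau)$, $0<\tau_1<\tau<\tau_2$, along which $v$ is differentiable and
$$v(x(\tau))=-\tau,\qquad\nabla v(x(\tau))=-\n(\theta(\tau))$$
with $\theta(\cdot)$ continuous. By (\ref{crit}) and (\ref{speed}), $\overline m(\tau,\theta(\tau))\geq1$.

Fix $\tau'\in(\tau_1,\tau_2)$. Concavity and Lemma \ref{decreasing} give $m(\tau',\theta(\tau))>1$ for all $\tau\in(\tau',\tau_2)$. These angles $\theta(\tau)$ lie in one component $J$ of the open set $\{m(\tau',\cdot)>1\}$. By (\ref{ode}), $h(e^{-\tau'},\cdot)=Z(\tau',\cdot)-1=x'\cdot\n$ on $J$ for a fixed point $x'$. This point is a corner of the level curve, so $x'\neq x(\tau')$. Since $\theta(\tau')\in\overline J$, the two points have a common outer normal. The segment between them lies on the level curve, and $L=1$ on it by Lemma \ref{levels}. As $\tau'$ varies we find uncountably many disjoint segments in $\Upsilon$. This contradicts Theorem \ref{contact}.

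It follows that $\Upsilon=\overline\Sigma$. Take a dense sequence in $\Sigma$, and let $C_j$ be the union of $H$ and the fictitious streamlines starting at its first $j$ points. These curves stay in $\Sigma$ and approach $H$. So the $C_j\subset\Sigma$ are continua, and they converge to $\Upsilon$ in the Hausdorff metric. Length is lower semicontinuous under such convergence, by Go\l\k{a}b's Theorem \cite[Theorem 3.18]{Fa}. Hence $\Hh^1(\Upsilon)\leq\Hh^1(\Sigma)$. As $\Hh^1(\Upsilon)$ is finite, $\Hh^1(\Upsilon\setminus\Sigma)=0$.

\medskip
(ii) Write $\nabla u(x)=-e^{-\tau}\n(\theta)$. Then $\sigma(u(x),\theta)=e^\tau$, so $\tau\geq0$ and $L(x)<1$ is a minimizer at $(\tau,\theta)$.

Assume first that $Z(\tau,\theta)<h_\Omega(\theta)$. If $\tau=0$, then $\sigma(t,\theta)=1$ and $\ell(t,\theta)=t<1$ for $t$ near $1$, contrary to Lemma \ref{start}. So $(\tau,\theta)\in E$ and $x=X(\tau,\theta)$. If $m_\theta\neq0$, then $u$ is smooth near $x$. If $m_\theta=0$, then $m_\theta\neq0$ on both sides of $\theta$ by strict concavity. The two branches of $X(\tau,\cdot)$ are then streamlines ending at $x$. They have no other common point, since $\nabla u$ has different directions on them.

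Assume next that $Z(\tau,\theta)=h_\Omega(\theta)$. The function $s+h(se^{-\tau},\theta)$ is non-increasing for $0\leq s\leq L(x)$, since $\sigma\geq e^\tau$ there. It has the same value at both ends, so $h(se^{-\tau},\theta)=h_\Omega(\theta)-s$. The point $y=x+L(x)\n$ lies in $D_\tau$, and $y\cdot\n=h_\Omega(\theta)$. Thus $K_{se^{-\tau}}$ has a point within distance $s$ from $y$. This can only be $y-s\n$, and $\n$ is the outer normal there. So the segment from $y\in\partial\Omega$ to $x$ is a streamline.\qquad$\Box$

\paragraph{The Square.} Let $\Omega=(-1,1)^2$. Now $H=\{0\}$, and $Z\equiv1$ in the four axial directions. By symmetry it is enough to consider $\omega=\theta-\pi/4$ with $|\omega|<\pi/4$. We regard $Z$, $m$, and $X$ as functions of $(\tau,\omega)$. The largest subsolution $Z$ is even in $\omega$, and $h_\Omega=\sqrt2\cos\omega$.

These directions stay free for all $\tau$. Otherwise the corner $P$ would lie in some $D_\tau$, so that $\max_{\overline{B_\rho(P)}}u\geq\rho e^{-\tau}$ for all $\rho\leq1$. But $u$ is $\infty$-harmonic near $P$ and $u\leq\dist(\cdot,\partial\Omega)$. Comparison with a multiple of Aronsson's solution $x_1^{4/3}-|x_2|^{4/3}$ from \cite{A}, placed in the corner, gives $u=O(|x-P|^{4/3})$. The problem for the square is thus
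$$Z_{\omega\omega}+Z=\min\{Z_\tau,1\},\qquad Z(0,\omega)=1,\qquad Z(\tau,\pm\tfrac\pi4)=1.$$

\paragraph{Proof of Theorem \ref{square}.} (i) Let $T(\omega)=\sup\{\tau\,|\,m(\tau,\omega)>1\}$. Lemma \ref{start} and the obstacle give $0<T(\omega)\leq\sqrt2\cos\omega-1$. By Lemma \ref{decreasing}, the continuity of $\rho$, and the right continuity of $m$ in $\tau$,
$$m>1\ \text{ for }\tau<T,\qquad m=1\ \text{ for }\tau=T,\qquad m<1\ \text{ for }\tau>T.$$
Each $m(\tau,\cdot)$ is even, continuous, and strictly concave. So $T$ is continuous and strictly decreasing in $|\omega|$, and $T\to0$ as $\omega\to\pi/4$. Let $\tau_*=T(0)$, and let $a$ be the inverse of $T$ on $[0,\pi/4]$.

Let $0<\tau\leq\tau_*$. By (\ref{ode}) and symmetry,
$$Z(\tau,\omega)=1+\xi(\tau)\cos\omega\quad\text{for }|\omega|\leq a(\tau),\qquad\text{where}\quad\xi(\tau)=Z(\tau,0)-1<\sqrt2-1.$$
Hence $m=\xi'(\tau+)\cos\omega$ for $|\omega|<a(\tau)$. Letting $\omega\to a(\tau)$ we find $\xi'=1/\cos a$. For $|\omega|\leq a(\tau)$, $X(\tau,\omega)$ is the point of the diagonal at distance $\xi(\tau)$ from the centre. It lies in $\Upsilon$, and $u=e^{-\tau}$ there.

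Conversely, let $x\in\Upsilon$ have the level $e^{-\tau}<1$ and an outer normal with angle $\theta$. Then $\ell(e^{-\tau},\theta)=1$. In the axial directions $h=1-t$ and $\ell=t$, so $\theta$ is not axial. By (\ref{crit}), $\rho(\tau,\theta)=1$, which means that $\tau\leq\tau_*$ and $|\omega|\leq a(\tau)$. This identifies both $\Upsilon$ and the normals at its points.

\medskip
(ii) Let $x\in G$ and $\nabla u(x)=-e^{-\tau}\n(\theta)$. If $\theta$ is axial, then $\tau=0$, and $x+L(x)\n$ is the point $\n$ of the disk $D_0$. So $x$ is on an axis. Otherwise $x=X(\tau,\omega)$ with $(\tau,\omega)\in E$, as in the proof of Theorem \ref{plane}. If $\omega=0$, then $x$ is on the diagonal. If $\omega\neq0$, then $m_\omega\neq0$ and $u$ is smooth near $x$.

\medskip
(iii) The two arcs $X(\tau_*,\omega)$, $0<|\omega|<\pi/4$, are curved streamlines ending at the tip $X(\tau_*,0)$. By concavity $m\leq(h_\Omega-1)/\tau$, so $m(\tau_*,\cdot)$ runs through $(0,1)$ on each of them. By (\ref{hodo}) their length is $1$. They avoid the lines of symmetry, since $\nabla u$ is parallel to none of these.

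Suppose that $u$ is real-analytic near $X(\tau_*,\omega_0)$, where $0<\omega_0<\pi/4$. By (\ref{hodo}), $X$ is the inverse of an analytic local diffeomorphism. So $Z=e^\tau u(X)+X\cdot\n$ is analytic near $(\tau_*,\omega_0)$. Let $f(\tau)$ and $g(\tau)$ be the values of $e^{-\tau}Z$ and $e^{-\tau}Z_\omega$ at $\omega_0$. The series
$$\widetilde Z(\tau,\omega)\,=\,e^\tau\sum_{j=0}^\infty\Bigl(f^{(j)}(\tau)\frac{(\omega-\omega_0)^{2j}}{(2j)!}+g^{(j)}(\tau)\frac{(\omega-\omega_0)^{2j+1}}{(2j+1)!}\Bigr)$$
converges for $\tau$ near $\tau_*$ and \emph{all} $\omega$. It is an analytic solution of $\widetilde Z_\tau=\widetilde Z_{\omega\omega}+\widetilde Z$ which equals $Z$ near $(\tau_*,\omega_0)$. By analyticity in $\omega$, it equals $Z$ for $|\omega|<\pi/4$ when $\tau>\tau_*$, and for $a(\tau)<\omega<\pi/4$ when $\tau\leq\tau_*$. The former shows that $\widetilde Z$ is even in $\omega$ for $\tau>\tau_*$, and hence for all $\tau$ near $\tau_*$.

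Put $\widetilde m=\widetilde Z_\tau$. Letting $\tau\searrow\tau_*$ in $m_{\omega\omega}\leq-m$, we get $\widetilde m_{\omega\omega}(\tau_*,0)\leq-1$. Take $\tau$ slightly below $\tau_*$ and write $a=a(\tau)>0$. Then $\widetilde m(\tau,\cdot)$ is strictly concave on $[-a,a]$ and equals $1$ at the endpoints. So $\widetilde m>1$ in between. The $C^2$ function $Y=\widetilde Z(\tau,\cdot)-Z(\tau,\cdot)$ vanishes together with its derivative at $\pm a$. Integration by parts gives
$$0\,=\,\int_{-a}^{a}(Y''+Y)\cos\omega\,d\omega\,=\,\int_{-a}^a(\widetilde m-1)\cos\omega\,d\omega\,>\,0.$$
This contradiction proves the theorem.\qquad$\Box$

\end{document}
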